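\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dimh}{dim_{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Slow growth for SPDEs: a short proof]{A short proof of the slow-growth theorem for parabolic SPDEs}
\author{Claude}
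\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $\partial_tu=\partial_x^2u+\sigma(u)\dot W$ with $u(0)\equiv1$, where $\dot W$ is space-time white noise and $\sigma$ is Lipschitz. Khoshnevisan and Lee described the random points $x$ at which $u(t,x)-1=O(t^{1/4})$ as $t\to0^+$ in terms of a boundary-crossing exponent. We give a short, self-contained proof of their theorem, including the construction of the exponent. The main step is a two-point estimate that treats all time scales at once. The proof also confirms their conjecture that Hausdorff dimension governs which sets contain slow points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the small-time behavior of the stochastic heat equation
\begin{equation}\label{u}
\left[\begin{aligned}
&\partial_tu(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x)\qquad(t>0,\ x\in\R),\\
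&u(0,\cdot)\equiv1.
\end{aligned}\right.
\end{equation}
Here $\dot W$ is a space-time white noise on a complete probability space, and $\sigma$ is a nonrandom Lipschitz function with $\sigma(1)\ne0$. The equation has a unique mild solution, which we take to be continuous \cite{Walsh,CBMS}.

At any fixed $x$, the ratio $|u(t,x)-1|/t^{1/4}$ is almost surely unbounded as $t\to0^+$. Khoshnevisan and Lee \cite{KL} studied the exceptional points at which it stays bounded. For $\theta>0$, their set of \emph{$\theta$-slow points} is
\[
\fS(\theta)=\left\{x\in\R:\ \limsup_{t\to0^+}\frac{|u(t,x)-1|}{t^{1/4}}\le|\sigma(1)|\theta\right\}.
\]
We prove their main theorem in the following stronger form. We write $\dimh$ for Hausdorff dimension, with $\dimh\varnothing=0$.

\begin{theorem}\label{th:main}
There is a convex, continuous, strictly decreasing function $\lambda:(0,\infty)\to(0,\infty)$, not depending on $\sigma$, with $\lambda(0+)=\infty$ and $\lambda(\infty)=0$, for which the following hold.
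\begin{enumerate}
\item Suppose that $f:(0,1/\e)\to(0,1/\e)$ satisfies $f(\eps)\to0$ and $f(\eps)\ge\eps^{\ell+o(1)}$ as $\eps\to0^+$, for some $\ell>0$. Then for every $\theta>0$, as $\eps\to0^+$,
\[
\P\left\{|u(t,0)-1|\le|\sigma(1)|\theta t^{1/4}\ \ \forall t\in[\eps f(\eps),\eps]\right\}=f(\eps)^{\lambda(\theta)+o(1)}.
\]
\item For every $\theta>0$ and every nonrandom Borel set $K\subset\R$,
\[
\P\{\fS(\theta)\cap K\ne\varnothing\}=
\begin{cases}
1&\text{if }\lambda(\theta)<\frac12\dimh K,\\
0&\text{if }\lambda(\theta)>\frac12\dimh K.
\end{cases}
\]
\item For every nonrandom Borel set $K\subset\R$, off a single null set,
\[
\dimh(\fS(\theta)\cap K)=\max\{0,\dimh K-2\lambda(\theta)\}\qquad\forall\theta>0.
\]
In particular, $\dimh\fS(\theta)=1-2\lambda(\theta)$ for all $\theta\ge\theta_c:=\lambda^{-1}(\frac12)$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{KL} consists of Part (1), the last sentence of Part (3), and Part (2) for compact $K$ with the upper Minkowski dimension in the second case. That dimension is at least $\dimh K$, so Theorem \ref{th:main} contains their result. For compact $K$, Part (2) as stated here is Conjecture 1.5 of \cite{KL}.

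The model for these statements is the theory of Brownian slow points, due to Dvoretzky \cite{Dvoretzky}, Kahane \cite{Kahane}, Davis \cite{Davis}, Greenwood and Perkins \cite{GP}, and Perkins \cite{Perkins}. The Brownian form of Part (2) is in Davis and Perkins \cite{DP}. The method of \cite{KL} has since been adapted to fractional Brownian motion \cite{KLfbm}, and those results have been transferred to generalized fractional Brownian motion \cite{LTW}. In both papers the criterion for avoiding a set involves a Minkowski dimension.

We keep the general plan of \cite{KL}: linearize the equation, localize the noise, and compute two moments. The linearization goes back to \cite{KSXZ,HP}. The exponent $\lambda$ was introduced in \cite{KLpassage}. We reconstruct it by the known subadditivity argument, for which see also \cite{FFM}. The proof is shorter than that of \cite{KL} for three reasons.

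First, one elementary lemma controls both the linearization error and the localization error. No exponential moments are needed, and $\sigma$ is never truncated.

Second, we attach to each point $x$ one fixed region of space-time, much as cones are attached to points in the theory of multiplicative cascades \cite{BM}. The localized process is then independent of its error. As a result, the error has to be estimated at only one spatial point, by a one-line variance computation.

Third, we prove a two-point estimate with the sharp exponent $2\lambda(\theta)$, up to an arbitrarily small loss (Proposition \ref{pr:two}). Its use of spatial independence and of the Gaussian correlation inequality comes from \cite[\S6.2]{KL}. Those two tools alone give the exponent $4\lambda(\theta)$, and we gain the missing factor from a conditional application of Anderson's inequality. The classical capacity form of the second moment method (see, for example, \cite{Lyons}) then gives existence and dimension together, with no need for auxiliary stable processes.

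\begin{remark}
In \cite[\S6.2]{KL}, the second moment method is applied to a sequence of time windows separately. It produces a point for each window, and we were unable to follow the passage from there to one point that serves for all windows. This step does not arise below, because our two-point estimate is uniform over the windows $[\eps,1]$.
\end{remark}

No result of \cite{KL,KLfbm,KLpassage} is used, and the standard facts that we quote are stated where they first appear. Throughout, $\|\cdot\|_k$ is the norm of $L^k(\Omega)$, and $\sF_t$ is generated by the noise on $(0,t]\times\R$ and the null sets. Constants implied by $\lesssim$ may depend on $k$ and on other fixed parameters. Each almost sure assertion is proved on an event of probability one, so its measurability follows from completeness.

\section{Linearization}

Let $G_s(y)=(4\pi s)^{-1/2}\e^{-y^2/(4s)}$. Call a predictable random field $\Phi$ \emph{admissible} if $\sup_{s\le1,\,y\in\R}\|\Phi(s,y)\|_k<\infty$ for every $k\ge2$. For such a field and $t\in[0,1]$, set
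\[
(G*\Phi)(t,x)=\int_{(0,t)\times\R}G_{t-s}(y-x)\Phi(s,y)\,W(\d s\,\d y).
\]
Then $u=1+G*\sigma(u)$, and $\sigma(u)$ is admissible \cite[Theorem 5.5]{CBMS}.

The solution of the linear equation is the centered Gaussian field $H=G*1$. It has the following standard properties \cite[Chapter 3]{CBMS}. The law of $H(\cdot,x)$ does not depend on $x$, the process $H(\cdot,0)$ is self-similar of index $1/4$, and
\begin{equation}\label{H}
\Var H(t,x)=\sqrt{t/(2\pi)},\qquad \|H(t,x)-H(s,y)\|_2\lesssim|t-s|^{1/4}+|x-y|^{1/2}.
\end{equation}
For fixed $r$ and $x$, splitting the stochastic integral at time $r$ gives
\begin{equation}\label{Markov}
H(r+t,x)=\tilde H(t)+h(t)\qquad(0\le t\le 1-r),
\end{equation}
where $h$ is continuous and $\sF_r$-measurable, and $\tilde H$ is a copy of $H(\cdot,0)$ that is independent of $\sF_r$.

For nonrandom $\varphi$ and $k\ge2$, the Burkholder--Davis--Gundy inequality \cite[Chapters 4 and 5]{CBMS} reads
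\begin{equation}\label{BDG}
\left\|\int\varphi\Phi\,\d W\right\|_k^2\le4k\iint\varphi(s,y)^2\|\Phi(s,y)\|_k^2\,\d s\,\d y.
\end{equation}
Hence, if $\Phi$ is admissible, then $Z=G*\Phi$ satisfies the increment bound in \eqref{H} in every $L^k(\Omega)$. By Kolmogorov's continuity theorem \cite[Theorem 1.4.1]{Kunita}, $Z$ has a continuous version with the following property. For every $a\in(0,\frac12)$ and every compact interval $J$, there is a random variable $L$, with finite moments of all orders, such that
\begin{equation}\label{Holder}
|Z(t,x)-Z(s,y)|\le L\left(|t-s|^{a/2}+|x-y|^a\right)\qquad\forall s,t\in[0,1],\ x,y\in J.
\end{equation}

The next lemma turns pointwise bounds into uniform ones. The interval $J$ may be a single point.

\begin{lemma}\label{lem:sup}
Let $Z=G*\Phi$ with $\Phi$ admissible, let $J$ be a compact interval, and let $0<c<b$. Suppose that, for every $k\ge2$, $\|Z(t,x)\|_k\lesssim t^b$ on $(0,1]\times J$. Then $\sup_{(0,1]\times J}|Z(t,x)|/t^c$ has finite moments of all orders.
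\end{lemma}

\begin{proof}
For $T\in(0,1]$, take a grid in $[0,T]\times J$ with mesh at most $T^{5b}$ and with $O(T^{-10b})$ points. By \eqref{Holder} with $a=2/5$, the supremum of $|Z|$ over $[0,T]\times J$ exceeds its maximum over the grid by at most $2LT^b$. Bounding the $k$th power of that maximum by a sum, we get
\[
\left\|\sup_{(T/2,T]\times J}\frac{|Z(t,x)|}{t^c}\right\|_k\lesssim T^{\,b-c-10b/k}.
\]
The exponent is positive for large $k$. Sum over $T=1,\frac12,\frac14,\dots$.
\end{proof}

Define the linearization error $\sE=u-1-\sigma(1)H$.

\begin{proposition}\label{pr:lin}
For every compact interval $J$, the random variable
\[
\Gamma_J=\sup_{(0,1]\times J}\frac{|\sE(t,x)|}{t^{1/3}}
\]
has finite moments of all orders.
\end{proposition}

\begin{proof}
We have $\sE=G*\Phi$ with $\Phi=\sigma(u)-\sigma(1)$. By \eqref{H} and \eqref{BDG}, $\|u(s,y)-1\|_k\lesssim s^{1/4}$. Since $\sigma$ is Lipschitz, $\|\Phi(s,y)\|_k\lesssim s^{1/4}$ as well. A second use of \eqref{BDG} gives $\|\sE(t,x)\|_k\lesssim t^{1/2}$, and Lemma \ref{lem:sup} applies.
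\end{proof}

We turn to the exponent. Let $X$ be a continuous centered Gaussian process on a compact interval, let $I$ and $I'$ be subintervals, and let $g\ge0$ be a nonrandom continuous function. We use four facts.
\begin{itemize}
\item[(G1)] (Anderson \cite{Anderson}.) If $h$ is continuous and is nonrandom, or independent of $X$, then $\P\{|X+h|\le g\text{ on }I\}\le\P\{|X|\le g\text{ on }I\}$.
\item[(G2)] (Royen \cite{Royen}.) $\P\{|X|\le g\text{ on }I\cup I'\}\ge\P\{|X|\le g\text{ on }I\}\,\P\{|X|\le g\text{ on }I'\}$.
\item[(G3)] (Pr\'ekopa \cite{Prekopa}.) The function $\theta\mapsto\P\{|X|\le\theta g\text{ on }I\}$ is log-concave.
\item[(G4)] $\P\{\sup|X|\le\delta\}>0$ for every $\delta>0$.
\end{itemize}
The first three follow from their finite-dimensional forms by monotone limits. For (G4), cover the space of continuous functions by countably many balls of radius $\delta$. One of them contains $X$ with positive probability, and (G1) moves it to the origin.

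For $\theta>0$ and $r\in(0,1]$, define
\[
p_\theta(r)=\P\left\{|H(t,0)|\le\theta t^{1/4}\ \ \forall t\in[r,1]\right\}.
\]
By self-similarity, the corresponding probability for an interval $[a,b]$ is $p_\theta(a/b)$.

\begin{proposition}\label{pr:exp}
There is a convex, continuous, strictly decreasing function $\lambda:(0,\infty)\to(0,\infty)$, with $\lambda(0+)=\infty$ and $\lambda(\infty)=0$, such that for all $\theta>0$,
\begin{equation}\label{exp}
0<p_\theta(r)\le r^{\lambda(\theta)}\quad\forall r\in(0,1],\qquad p_\theta(r)=r^{\lambda(\theta)+o(1)}\quad\text{as }r\to0^+.
\end{equation}
\end{proposition}

\begin{proof}
By (G4), $p_\theta(r)>0$. By (G2) and self-similarity, $p_\theta(rs)\ge p_\theta(r)p_\theta(s)$. So $\psi_\theta(T)=-\log p_\theta(\e^{-T})$ is finite, nondecreasing and subadditive in $T$. Fekete's lemma gives \eqref{exp} with
\[
\lambda(\theta)=\lim_{T\to\infty}\frac{\psi_\theta(T)}{T}=\inf_{T>0}\frac{\psi_\theta(T)}{T}\in[0,\infty).
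\]
By (G3), $\lambda$ is a limit of convex functions. It is therefore convex, and hence continuous. Also, $\lambda(\theta)\le\psi_\theta(1)\to0$ as $\theta\to\infty$.

By \eqref{H} and \eqref{Markov}, the conditional law of $H(t,0)/t^{1/4}$ given $\sF_{t/2}$ is normal with variance $(4\pi)^{-1/2}$. Let $N$ be a standard normal variable. Conditioning successively at dyadic times and using (G1), we obtain
\[
p_\theta(2^{-n})\le\P\{|N|\le(4\pi)^{1/4}\theta\}^n.
\]
Thus $\lambda(\theta)\ge-\log_2\P\{|N|\le(4\pi)^{1/4}\theta\}$, which shows that $\lambda>0$ and $\lambda(0+)=\infty$. Finally, a positive convex function that tends to $0$ at infinity is strictly decreasing.
\end{proof}

From now on $\lambda$ denotes this function. Its definition does not involve $\sigma$.

\section{Proof of Theorem \ref{th:main}, Part (1)}

Denote the probability in Part (1) by $\Pi(\eps)$, and fix $\delta\in(0,\theta)$. Outside the event $\{\Gamma_{\{0\}}>\delta|\sigma(1)|\eps^{-1/12}\}$, we have $|\sE(t,0)|\le\delta|\sigma(1)|t^{1/4}$ for all $t\le\eps$. By Proposition \ref{pr:lin}, that event has probability $O(\eps^m)$ for every $m$. Since $f(\eps)\ge\eps^{\ell+1}$ for small $\eps$, its probability is also $O(f(\eps)^m)$ for every $m$. Therefore
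\[
p_{\theta-\delta}(f(\eps))-O(f(\eps)^m)\le\Pi(\eps)\le p_{\theta+\delta}(f(\eps))+O(f(\eps)^m).
\]
Take $m>\lambda(\theta-\delta)$. By \eqref{exp}, every limit point of $\log\Pi(\eps)/\log f(\eps)$ as $\eps\to0^+$ lies in $[\lambda(\theta+\delta),\lambda(\theta-\delta)]$. Let $\delta\to0$ and use the continuity of $\lambda$.\qed

\section{Localization}

The goal of this section is the following two-point estimate.

\begin{proposition}\label{pr:two}
Let $\theta>0$ and $\beta>2\lambda(\theta)$. There is a constant $C$ such that, for every $\eps\in(0,1)$, one can find events $\{A_x\}_{x\in\R}$ with these properties:
\begin{enumerate}
\item[(i)] $\1_{A_x}(\omega)$ is jointly measurable in $(x,\omega)$, and $\P(A_x)=\P(A_0)>0$;
\item[(ii)] on $A_x$, we have $|H(t,x)|\le\theta t^{1/4}$ for all $t\in[\eps,1]$;
\item[(iii)] $\P(A_x\cap A_y)\le C\,\P(A_0)^2|x-y|^{-\beta}$ whenever $0<|x-y|\le1$.
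\end{enumerate}
\end{proposition}

Given $\rho\in(0,\frac12)$, attach to each $x\in\R$ the region
\[
D_x=\{(s,z)\in(0,\infty)\times\R:\ |z-x|<s^\rho\}.
\]
Write $H=V+R$, where
\[
V(t,x)=(G*\1_{D_x})(t,x),\qquad R(t,x)=(G*\1_{D_x^c})(t,x).
\]
For each $x$, the processes $V(\cdot,x)$ and $R(\cdot,x)$ are centered Gaussian and have continuous versions, and their joint law does not depend on $x$. White noise is independent on disjoint sets. Consequently:
\begin{itemize}
\item[(L1)] $V(\cdot,x)$ and $R(\cdot,x)$ are independent.
\item[(L2)] If $2r^\rho\le|x-y|$, then the restrictions of $V(\cdot,x)$ and $V(\cdot,y)$ to $(0,r]$ are independent.
\end{itemize}

\begin{lemma}\label{lem:R}
For every $\delta>0$, we have $\P\{|R(t,0)|\le\delta t^{1/4}\ \forall t\in(0,1]\}>0$.
\end{lemma}

\begin{proof}
We have $\1_{D_0^c}(s,z)\le|z|s^{-\rho}$, and $\int|z|G_r(z)^2\,\d z=1/(2\pi)$ for every $r>0$. Hence
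\[
\Var R(t,0)\le\frac1{2\pi}\int_0^ts^{-\rho}\,\d s\lesssim t^{1-\rho}.
\]
Since $R(t,0)$ is Gaussian, Lemma \ref{lem:sup} applies with $J=\{0\}$ and $b=(1-\rho)/2>1/4$. It shows that $R(t,0)/t^{1/4}\to0$ a.s.\ as $t\to0^+$. So this ratio extends to a continuous centered Gaussian process on $[0,1]$, and (G4) applies.
\end{proof}

The second lemma says that no history up to time $r$ makes it much easier to be slow after time $r$.

\begin{lemma}\label{lem:cond}
Let $0<\theta<\theta_1$. There is a constant $C_1$ such that for all $x\in\R$ and $r\in(0,1)$,
\[
\P\left(|H(t,x)|\le\theta t^{1/4}\ \ \forall t\in[r,1]\ \middle|\ \sF_r\right)\le C_1r^{\lambda(\theta_1)}\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $\theta(1+1/M)^{1/4}\le\theta_1$, and let $C_1=(2M)^{\lambda(\theta_1)}$. The bound is trivial if $2Mr\ge1$. Otherwise, every $t\in[Mr,\frac12]$ satisfies $r+t\le1$ and $\theta(r+t)^{1/4}\le\theta_1t^{1/4}$. In the notation of \eqref{Markov}, the event in question therefore implies that
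\[
|\tilde H(t)+h(t)|\le\theta_1t^{1/4}\qquad\forall t\in[Mr,\tfrac12].
\]
By (G1) and \eqref{exp}, the conditional probability of this, given $\sF_r$, is at most $p_{\theta_1}(2Mr)\le(2Mr)^{\lambda(\theta_1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:two}]
Since $\lambda$ is continuous and $\lambda(\theta)<\beta/2$, we can choose $0<\theta_0<\theta<\theta_1$ and $\rho\in(0,\frac12)$ with $2\lambda(\theta_0)-\lambda(\theta_1)<\rho\beta$. As $p_{\theta_0}$ is positive and monotone, \eqref{exp} gives
\begin{equation}\label{choice}
\frac{r^{\lambda(\theta_1)}}{p_{\theta_0}(r)^2}\lesssim r^{-\rho\beta}\qquad\forall r\in(0,1).
\end{equation}
Define
\begin{align*}
B_x(a,b)&=\left\{|V(t,x)|\le\theta_0t^{1/4}\ \ \forall t\in(a,b]\right\},\\
A_x&=B_x(\eps,1)\cap\left\{|R(t,x)|\le(\theta-\theta_0)t^{1/4}\ \ \forall t\in(0,1]\right\},
\end{align*}
and let $q(a,b)=\P(B_x(a,b))$. Note that $B_x(a,a)=\Omega$.

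For each fixed $t$, the process $x\mapsto V(t,x)$ is continuous in $L^2(\Omega)$, so it has a jointly measurable version. In the above definitions we use these versions, put $R=H-V$, and let $t$ range over the rationals. This changes each event only by a null set, and it makes $\1_{A_x}(\omega)$ jointly measurable. Property (ii) holds because $H=V+R$ and $H$ is continuous.

By (L1) and Lemma \ref{lem:R}, $\P(A_x)=c\,q(\eps,1)$, where $c>0$ depends on neither $x$ nor $\eps$. By (L1) and (G1), $q(r,1)\ge p_{\theta_0}(r)$. Hence (G2) gives
\begin{equation}\label{one}
\P(A_0)\ge c\,q(\eps,r)\,q(r,1)\ge c\,q(\eps,r)\,p_{\theta_0}(r)\qquad\forall r\in[\eps,1).
\end{equation}
Taking $r=\eps$ shows that $\P(A_0)>0$, which completes (i).

Now let $0<|x-y|\le1$, and set $r=\max\{\eps,(|x-y|/2)^{1/\rho}\}$. By (ii),
\[
A_x\cap A_y\subset B_x(\eps,r)\cap B_y(\eps,r)\cap\left\{|H(t,x)|\le\theta t^{1/4}\ \ \forall t\in[r,1]\right\}.
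\]
The first two events on the right belong to $\sF_r$. They are independent, trivially if $r=\eps$ and by (L2) otherwise. So Lemma \ref{lem:cond} yields
\[
\P(A_x\cap A_y)\le C_1\,q(\eps,r)^2\,r^{\lambda(\theta_1)}.
\]
Divide by the square of \eqref{one}. The factor $q(\eps,r)^2$ cancels, and \eqref{choice} leaves
\[
\frac{\P(A_x\cap A_y)}{\P(A_0)^2}\le\frac{C_1}{c^2}\,\frac{r^{\lambda(\theta_1)}}{p_{\theta_0}(r)^2}\lesssim r^{-\rho\beta}\le2^\beta|x-y|^{-\beta},
\]
with constants that do not depend on $\eps$. This is (iii).
\end{proof}

\section{Proof of Theorem \ref{th:main}, Part (2)}

By Proposition \ref{pr:lin}, almost surely $\sE(t,x)=o(t^{1/4})$ as $t\to0^+$ for all $x$ at once. Thus, off a single null set,
\begin{equation}\label{SH}
\fS(\theta)=\left\{x\in\R:\ \limsup_{t\to0^+}\frac{|H(t,x)|}{t^{1/4}}\le\theta\right\}\qquad\forall\theta>0.
\end{equation}
Let $\mathcal H^\gamma$ denote $\gamma$-dimensional Hausdorff measure, so that $\mathcal H^0$ is counting measure.

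\begin{theorem}\label{th:H}
Fix $\theta>0$ and a nonrandom Borel set $K\subset\R$.
\begin{enumerate}
\item[(a)] If $\gamma\ge0$ and $\gamma+2\lambda(\theta)>\dimh K$, then $\mathcal H^\gamma(\fS(\theta)\cap K)=0$ a.s.
\item[(b)] If $\gamma>0$ and $\gamma+2\lambda(\theta)<\dimh K$, then $\dimh(\fS(\theta)\cap K)\ge\gamma$ a.s.
\end{enumerate}
\end{theorem}

Part (2) of Theorem \ref{th:main} follows from (a) with $\gamma=0$ and from (b) with $\gamma$ small.

\subsection{Proof of Theorem \ref{th:H}: Upper bound}

Choose $\beta\in(0,2\lambda(\theta))$ with $\gamma+\beta>\dimh K$. Then choose $\theta_1>\theta$ and $\eta\in(0,1)$ with $(2-2\eta)\lambda(\theta_1)\ge\beta$. Call an interval $I$ with center $x_I$ and length $|I|=r\in(0,1)$ \emph{slow} if
\[
|H(t,x_I)|\le\theta_1t^{1/4}\qquad\forall t\in[r^{2-\eta},r^\eta].
\]
By \eqref{exp}, this has probability $p_{\theta_1}(r^{2-2\eta})\le|I|^\beta$.

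Almost surely, for every $x\in\fS(\theta)$, all sufficiently short intervals that contain $x$ are slow. Indeed, apply \eqref{Holder} to $H$ with $(2-\eta)/4<a<1/2$, on an interval $J=[-n,n]$ containing $[x-1,x+1]$. If $x\in I$ and $|I|=r$, then
\[
\sup_{t\in[r^{2-\eta},r^\eta]}\frac{|H(t,x_I)|}{t^{1/4}}\le\sup_{t\in(0,r^\eta]}\frac{|H(t,x)|}{t^{1/4}}+Lr^{a-(2-\eta)/4}.
\]
By \eqref{SH}, the right side is less than $\theta_1$ for small $r$.

Since $\gamma+\beta>\dimh K$, for each $n\ge1$ we can cover $K$ by nonrandom intervals $I_{n,1},I_{n,2},\dots$ of positive length with $\sum_j|I_{n,j}|^{\gamma+\beta}<2^{-n}$. Then
\[
\E\sum_{n,j}|I_{n,j}|^\gamma\,\1_{\{I_{n,j}\text{ is slow}\}}\le\sum_{n,j}|I_{n,j}|^{\gamma+\beta}\le1,
\]
so the random series converges a.s. For every $m$, the slow intervals $I_{n,j}$ with $n\ge m$ cover $\fS(\theta)\cap K$. Their lengths, and their total contribution to the series, tend to $0$ as $m\to\infty$. This proves (a).\qed

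\subsection{Proof of Theorem \ref{th:H}: Lower bound}

For a finite measure $\nu$ and a compact set $Q\subset\R$, define
\[
\cI_\gamma(\nu)=\iint\frac{\nu(\d x)\,\nu(\d y)}{|x-y|^\gamma},\qquad
\Capa Q=\sup_\nu\frac1{\cI_\gamma(\nu)},
\]
where the supremum is over probability measures on $Q$, and $\Capa\varnothing=0$. Frostman's theorem \cite[Chapter 8]{Mattila} says that $\Capa Q>0$ implies $\dimh Q\ge\gamma$. It also says that a Borel set of dimension greater than $s>0$ has a compact subset carrying a probability measure $\mu$ with $\cI_s(\mu)<\infty$.

Choose $\beta>2\lambda(\theta)$ with $\beta+\gamma<\dimh K$. Then choose a compact set $F\subset K$ and a probability measure $\mu$ on $F$ with $\cI_{\beta+\gamma}(\mu)<\infty$. By restricting $\mu$, we may assume that $F$ has diameter at most $1$, so that $\Capa F\le1$. For $0\le a<b\le1$, consider the random compact set
\[
S(a,b)=\left\{x\in F:\ |H(t,x)|\le\theta t^{1/4}\ \ \forall t\in[a,b]\right\}.
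\]

We need the usual semicontinuity of capacity. Let $Q_n$ and $Q$ be compact subsets of $F$, and suppose that $Q$ contains every limit of points $x_j\in Q_{n_j}$ with $n_j\to\infty$. Then $\limsup_n\Capa Q_n\le\Capa Q$. This holds because weak limit points of probability measures on the $Q_n$ are carried by $Q$, and $\cI_\gamma$ is lower semicontinuous. It has two consequences. First, $\Capa S(a,b)$ is an upper semicontinuous function of the path $H|_{[0,b]\times F}$ in the uniform norm, and hence is $\sF_b$-measurable. Second, $\Capa S(\eps,1)\downarrow\Capa S(0,1)$ as $\eps\downarrow0$.

Fix $\eps\in(0,1)$, take the events $A_x$ of Proposition \ref{pr:two}, and define the random measure
\[
\nu(\d x)=\frac{\1_{A_x}}{\P(A_0)}\,\mu(\d x).
\]
By (i) and (iii),
\[
\E\,\nu(F)=1,\qquad\E\,\cI_\gamma(\nu)\le C\,\cI_{\beta+\gamma}(\mu)<\infty.
\]
By (ii), $\nu$ is carried by $S(\eps,1)$, so $\nu(F)^2\le\Capa S(\eps,1)\cdot\cI_\gamma(\nu)$ a.s. The Cauchy--Schwarz inequality now gives
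\[
1=\big(\E\,\nu(F)\big)^2\le\E\big[\Capa S(\eps,1)\big]\cdot C\,\cI_{\beta+\gamma}(\mu).
\]
Since $C$ does not depend on $\eps$, bounded convergence yields $\E[\Capa S(0,1)]>0$.

The events $\{\Capa S(0,1/n)>0\}$ increase with $n$. Their union therefore has positive probability and belongs to $\bigcap_n\sF_{1/n}$. The noises on the strips $(\frac1{n+1},\frac1n]\times\R$ are independent, so Kolmogorov's zero--one law shows that the union has probability one. By \eqref{SH}, $S(0,1/n)\subset\fS(\theta)\cap K$ for every $n$. This proves (b).\qed

\section{Proof of Theorem \ref{th:main}, Part (3)}

Apply Theorem \ref{th:H} to all rational $\theta$ and $\gamma$. Off one null set, we get
\[
\dimh(\fS(\theta)\cap K)=\max\{0,\dimh K-2\lambda(\theta)\}\qquad\text{for all rational }\theta>0.
\]
The left side is nondecreasing in $\theta$ and the right side is continuous. Hence the identity holds for all $\theta>0$, off the same null set. The last assertion of the theorem is the case $K=\R$.\qed

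\end{document}
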